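# A direct proof of Kvamme's axiomatization of subcategories of abelian categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kvamme gave intrinsic axioms for the generating, cogenerating, functorially finite subcategories of abelian categories, and for the rigid, precluster tilting and cluster tilting ones among them. We give a short, self-contained proof of his theorem, including uniqueness of the ambient category. That category consists of the kernels of maps between representable functors, and one extension lemma shows that it is abelian. No localization is needed, and two of the axioms turn out to be redundant. We also deduce directly that every $d$-abelian category is $d$-cluster tilting.

## 1. Introduction

### 1.1 Definitions

Categories are additive. Subcategories are full, additive and closed under isomorphisms. Fix an integer $d\ge1$.

A morphism $h$ is a *weak kernel* of $g$ if $gh=0$ and every $x$ with $gx=0$ factors through $h$. *Weak cokernels* are dual. A *chain* $(f_r,\dots,f_s)$ is a sequence of morphisms $f_i\colon X_i\to X_{i-1}$ in which each $f_{i+1}$ is a weak kernel of $f_i$.

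Kvamme's axioms for a category $\mathcal X$ are the following and their duals, which are marked "op".

- **(A0)** $\mathcal X$ is idempotent complete.
- **(A1)** Every morphism has a weak kernel.
- **(A2)** Every epimorphism is a weak cokernel.
- **(A3)** Let $g$ be a weak cokernel of $f$, let $h$ be a weak kernel of $g$, let $k$ be a weak kernel of $h$, and let $hl=f$. Then $[\,l\ \ k\,]$ is an epimorphism.
- **($d$-Rigid)** Every epimorphism $f_1$ starts a chain $(f_1,\dots,f_{d+1})$ in which $f_i$ is a weak cokernel of $f_{i+1}$ for $1\le i\le d$.
- **(A4.$d$)** In every chain $(f_0,\dots,f_{d+1})$, the morphism $f_{d+1}$ is a weak cokernel.
- **($d$-Ker)** Every morphism $f_1$ starts a chain $(f_1,\dots,f_{d+1})$ with $f_{d+1}$ monic.

In the last axiom, $(f_2,\dots,f_{d+1})$ is called a *$d$-kernel* of $f_1$. The dual axiom is called ($d$-Coker).

Let $\mathcal X$ be a subcategory of an abelian category $\mathcal A$. A *right approximation* of $A\in\mathcal A$ is a morphism $X\to A$, with $X\in\mathcal X$, through which every morphism from an object of $\mathcal X$ to $A$ factors. *Left approximations* are dual. Put
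$$\mathcal X^\perp=\{A:\operatorname{Ext}^j_{\mathcal A}(\mathcal X,A)=0\text{ for }0<j<d\},$$
and define ${}^\perp\mathcal X$ dually. We call $\mathcal X$:

- **GCF** (generating, cogenerating, functorially finite) if every object of $\mathcal A$ is a quotient of an object of $\mathcal X$, embeds in an object of $\mathcal X$, and has right and left approximations;
- **$d$-rigid** if $\mathcal X\subseteq\mathcal X^\perp$;
- **$d$-cluster tilting** if it is GCF and $\mathcal X^\perp=\mathcal X={}^\perp\mathcal X$;
- **$d$-precluster tilting** if it is GCF, $d$-rigid, closed under direct summands, and satisfies the following condition and its dual.

> **(P)** Let $0\to B\to X_d\to\cdots\to X_1\to A\to0$ be exact with all $X_i\in\mathcal X$. If each $X_i$ maps onto its image by a right approximation, then $B\to X_d$ is a left approximation.

The last definition is the one used in Kvamme's theorem [K1, §8]. It extends that of Iyama and Solberg [IS].

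A list of axioms *axiomatizes* a class $\mathsf S$ of subcategories of abelian categories if three conditions hold.

- *Necessity:* every member of $\mathsf S$ satisfies the axioms.
- *Existence:* every $\mathcal X$ satisfying the axioms has a fully faithful functor $\Phi\colon\mathcal X\to\mathcal A$ to an abelian category, with essential image in $\mathsf S$.
- *Uniqueness:* for any two such functors $\Phi,\Phi'$ there is an equivalence $\Psi\colon\mathcal A\to\mathcal A'$ with $\Psi\Phi\cong\Phi'$.

### 1.2 The theorem

Write **(G)** for the six axioms (A1), (A2), (A3) and their duals.

**Theorem.**

1. (G) axiomatizes GCF subcategories.
2. (G) and ($d$-Rigid) axiomatize $d$-rigid GCF subcategories.
3. (G), ($d$-Rigid), (A0), (A4.$d$) and (A4.$d$)$^{\rm op}$ axiomatize $d$-precluster tilting subcategories.
4. (G), ($d$-Rigid), (A0), ($d$-Ker) and ($d$-Coker) axiomatize $d$-cluster tilting subcategories.

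Moreover, (A2)$^{\rm op}$ and (A3)$^{\rm op}$ follow from the other four axioms in (G).

### 1.3 Previous work

Parts 1–4 are due to Kvamme [K1, Theorem 1.2], and I know of no other proof of the full statement. He deduced that Jasso's $d$-abelian categories [J] are $d$-cluster tilting. Ebrahimi and Nasr-Isfahani [EN] proved this consequence independently. Both papers follow Auslander's formula: the ambient category is the Serre quotient of the finitely presented functors by the effaceable ones.

Later, Kvamme [K2] treated $d$-exact categories, and Gulisz [G] reformulated the $d$-abelian axioms in terms of functors. The equivalence of ($d$-Ker) and ($d$-Coker) under (A0), (A1) and (A1)$^{\rm op}$ is proved in [G] and [GR].

Our choice of ambient category comes from the Morita–Tachikawa correspondence. Hanihara [H] proved that the reflexive modules over a two-sided Noetherian ring form an abelian category exactly when the ring has dominant dimension at least two. In that case they are the second syzygies. For $d$-abelian categories, [EN] embeds the Serre quotient in the functor category after constructing it.

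### 1.4 What is new

The contribution is the proof, together with the redundancy of two axioms in this generality. We verify directly from the axioms that the second syzygies form an abelian category.

| Step | In [K1] | Here |
|---|---|---|
| Existence | Freyd's theorem, a Serre quotient for each of $\mathcal X$ and $\mathcal X^{\rm op}$, and a duality between them obtained from transposes and double duals | Lemma 1 and Proposition 2 |
| Uniqueness | Universal properties of the functor category and its quotient, then fractions to prove fullness | Yoneda's lemma |
| Rigidity | Two lemmas on $\operatorname{Ext}^1$, then an induction with iterated pullbacks | One dimension shift |
| Cluster tilting and $d$-abelian categories | Quotes [I, Proposition 2.2.2] and [J, Proposition 3.13, Theorem 3.16] | Proved directly |

Beyond elementary facts about abelian categories, we use only Yoneda's lemma and the long exact sequences of Yoneda Ext and of a mapping cone. No result from the references is used. We do not reprove the one-sided embedding theorem [K1, Theorem 4.1], which our argument bypasses.

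## 2. Existence

In this section $\mathcal X$ satisfies only (A1), (A1)$^{\rm op}$, (A2) and (A3).

Identify $\mathcal X$ with the representable functors among all additive functors $\mathcal X^{\rm op}\to\mathrm{Ab}$. The symbols $\ker$ and $\operatorname{im}$, and the word "surjection", are meant objectwise. Thus $h$ is a weak kernel of $g$ exactly when $\operatorname{im}h=\ker g$. By Yoneda's lemma, maps out of objects of $\mathcal X$ lift along surjections.

**Let $\mathcal K$ be the full subcategory of functors isomorphic to $\ker g$ for some morphism $g$ of $\mathcal X$.**

This category is additive and contains $\mathcal X$. By (A1), each of its objects receives a surjection from an object of $\mathcal X$. In particular its Hom groups are sets, even if $\mathcal X$ is not small.

Call a subfunctor $U$ of $X\in\mathcal X$ *finitely generated* if $U=\operatorname{im}f$ for a morphism $f$ of $\mathcal X$. Choose a weak cokernel $g$ of $f$ and put $\overline U=\ker g$. Then $U\subseteq\overline U\in\mathcal K$, and by the definition of a weak cokernel,
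$$\text{every morphism }X\to Y\text{ of }\mathcal X\text{ that vanishes on }U\text{ vanishes on }\overline U.\tag{1}$$

**Lemma 1.** *Every map $U\to C$ with $C\in\mathcal K$ extends uniquely to $\overline U$.*

*Proof.* Since $C$ is the kernel of a morphism of $\mathcal X$ and Hom is left exact, we may assume $C\in\mathcal X$. Choose $h,k,l$ as in (A3), so that $e=[\,l\ \ k\,]$ is an epimorphism of $\mathcal X$. We have $he=[\,f\ \ 0\,]$, so
$$\overline U=\operatorname{im}h,\qquad U=\operatorname{im}(he).$$
Maps $\overline U\to C$ therefore correspond to morphisms $t$ of $\mathcal X$, from the source of $h$ to $C$, such that $hx=0$ implies $tx=0$. Likewise, maps $U\to C$ correspond to morphisms $s$ such that $hey=0$ implies $sy=0$. Restriction is $t\mapsto te$, which is injective because $e$ is epic.

Let $s$ be given. By (A2), $e$ is a weak cokernel of some $w$. From $hew=0$ we get $sw=0$, so $s=te$ for some $t$. If $hx=0$, then $x$ factors through $k$, so $x=ey$ for some $y$. Then $hey=0$, and hence $tx=sy=0$. So $t$ gives the required extension. ∎

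**Proposition 2.** *The category $\mathcal K$ is abelian, and $\mathcal X$ is GCF in it.*

*Proof.* Let $u\colon A\to B$ be a morphism of $\mathcal K$, where $A\subseteq X$ and $B\subseteq Y$ are kernels of morphisms of $\mathcal X$. Choose surjections $p\colon P\to A$ and $q\colon Q\to B$ with $P,Q\in\mathcal X$.

*(a) Kernels.* The functor $\ker(up)$ is the kernel of a morphism $P\to Y$, so it is finitely generated by (A1). Hence $N=\ker u=p(\ker(up))$ is a finitely generated subfunctor of $X$. By (1), $\overline N\subseteq A$. By the uniqueness in Lemma 1, $u$ vanishes on $\overline N$. So $N=\overline N$ lies in $\mathcal K$, and it is a kernel of $u$ there.

*(b) Factorization.* The subfunctor $I=\operatorname{im}u=\operatorname{im}(up)$ of $Y$ is finitely generated, and $\overline I\subseteq B$ by (1). So $u$ factors as
$$A\longrightarrow\overline I\longrightarrow B.$$
The first map is a cokernel of $N\to A$ in $\mathcal K$, because Lemma 1 gives $\operatorname{Hom}(\overline I,C)\cong\operatorname{Hom}(A/N,C)$ for all $C\in\mathcal K$. The second map is a kernel: if $\overline I=\ker(Y\to Y')$, it is the kernel of the composite $B\subseteq Y\to Y'$.

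*(c) Cokernels.* Choose $r\colon P\to Q$ with $qr=up$. By (A1), choose a morphism $s$ of $\mathcal X$ with $\operatorname{im}s=\ker q$. A weak cokernel $Q\to Z$ of $[\,r\ \ s\,]$ vanishes on $\ker q$, so it equals $cq$ for some $c\colon B\to Z$. Since $cup=cqr=0$, we have $cu=0$. Moreover,
$$\text{every }v\colon B\to T\text{ with }T\in\mathcal X\text{ and }vu=0\text{ factors through }c.\tag{2}$$
Indeed, $vq$ kills $r$ and $s$, so it factors through $cq$, and $q$ is surjective.

Every object of $\mathcal K$ embeds in an object of $\mathcal X$. So by (2), a morphism $B\to C$ of $\mathcal K$ kills $u$ if and only if it vanishes on $\ker c$. By (b) applied to $c$, the inclusion $\ker c\to B$ has a cokernel in $\mathcal K$. This is then a cokernel of $u$.

A monic cokernel is invertible, and so is an epic kernel. Hence (b) shows that every monomorphism of $\mathcal K$ is a kernel and every epimorphism is a cokernel. Together with (a) and (c), this says that $\mathcal K$ is abelian.

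Finally, $q$ is an epic right approximation of $B$, and $B$ embeds in $Y$. Taking $u=0$ in (2) gives a left approximation of $B$. ∎

## 3. Necessity and uniqueness

In this section and the next, $\mathcal X$ is a GCF subcategory of an abelian category $\mathcal A$. We write $\operatorname{Ker}$ and $\operatorname{Im}$ for kernels and images in $\mathcal A$. Since $\mathcal X^{\rm op}$ is GCF in $\mathcal A^{\rm op}$, every statement has a dual.

Right approximations are epic, because some epimorphism factors through them. Every $A\in\mathcal A$ is the kernel of a morphism of $\mathcal X$: embed $A$ in some $X\in\mathcal X$, and then embed $X/A$.

For morphisms $X'\xrightarrow{f}X\xrightarrow{g}X''$ of $\mathcal X$ we have the following dictionary.

- **(D1)** $f$ is a weak kernel of $g$ if and only if $\operatorname{Im}f=\operatorname{Ker}g$ and $X'\to\operatorname{Im}f$ is a right approximation. Indeed, being a weak kernel means inducing a right approximation of $\operatorname{Ker}g$, and such a map is epic.
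- **(D2)** Dually, $g$ is a weak cokernel of $f$ if and only if $\operatorname{Im}f=\operatorname{Ker}g$ and $\operatorname{Im}g\to X''$ is a left approximation. Some $f$ always has image $\operatorname{Ker}g$. So $g$ is a weak cokernel if and only if $\operatorname{Im}g\to X''$ is a left approximation.
- **(D3)** $g$ is epic in $\mathcal X$ if and only if it is epic in $\mathcal A$, because its cokernel embeds in an object of $\mathcal X$. The dual holds for monomorphisms.

**Proposition 3.** *The category $\mathcal X$ satisfies (G).*

*Proof.* Axiom (A1) follows from (D1), and (A2) from (D2) and (D3). In the situation of (A3), the dictionary gives
$$\operatorname{Im}k=\operatorname{Ker}h,\qquad \operatorname{Im}(hl)=\operatorname{Im}f=\operatorname{Ker}g=\operatorname{Im}h.$$
So $\operatorname{Im}l+\operatorname{Im}k$ is the whole source of $h$, and $[\,l\ \ k\,]$ is epic. The other three axioms are dual. ∎

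The next proof is the standard restricted Yoneda argument, which also appears in [EN, §4].

**Proposition 4.** *The functor $R\colon A\mapsto\mathcal A(-,A)|_{\mathcal X}$ is an equivalence $\mathcal A\to\mathcal K$ extending the Yoneda embedding of $\mathcal X$.*

*Proof.* The functor $R$ preserves kernels, and the objects of $\mathcal A$ are exactly the kernels of morphisms of $\mathcal X$. So the essential image of $R$ is $\mathcal K$.

Given $A$, two successive right approximations give an exact sequence $X_1\to X_0\to A\to0$ that stays exact under $R$. By Yoneda's lemma, both $\mathcal A(A,B)$ and $\operatorname{Hom}(RA,RB)$ are identified, compatibly with $R$, with the kernel of $\mathcal A(X_0,B)\to\mathcal A(X_1,B)$. So $R$ is fully faithful. ∎

Since $\mathcal K$ depends only on the category $\mathcal X$, uniqueness follows. For two embeddings, with associated equivalences $R$ and $R'$, take $\Psi=(R')^{-1}R$.

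**This proves part 1 of the theorem.** Propositions 2 and 3 also prove its last sentence, since Section 2 did not use (A2)$^{\rm op}$ or (A3)$^{\rm op}$.

## 4. Parts 2–4

By part 1, it remains to show that a GCF subcategory satisfies the additional axioms exactly when it has the additional properties. The only tool is the usual dimension shift.

**Lemma 5.** *Let $0\to B\to X_n\to\cdots\to X_1\to A\to0$ be exact, with $n\ge1$ and all $X_i\in\mathcal X$. Let $M\in\mathcal A$.*

*(a) If $\operatorname{Ext}^j(\mathcal X,M)=0$ for $0<j<n$, then*
$$\operatorname{Coker}\bigl(\mathcal A(X_n,M)\to\mathcal A(B,M)\bigr)\cong\operatorname{Ker}\bigl(\operatorname{Ext}^n(A,M)\to\operatorname{Ext}^n(X_1,M)\bigr).$$

*(b) If $\operatorname{Ext}^j(M,\mathcal X)=0$ for $0<j<n$, then*
$$\operatorname{Coker}\bigl(\mathcal A(M,X_1)\to\mathcal A(M,A)\bigr)\cong\operatorname{Ker}\bigl(\operatorname{Ext}^n(M,B)\to\operatorname{Ext}^n(M,X_n)\bigr).$$

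*Proof.* Cut the sequence into short exact sequences $0\to K_i\to X_i\to K_{i-1}\to0$, with $K_0=A$ and $K_n=B$. For $n=1$, statement (a) is the long exact sequence. For $n\ge2$, the long exact sequences identify the left side of (a) with
$$\operatorname{Ext}^1(K_{n-1},M)\cong\cdots\cong\operatorname{Ext}^{n-1}(K_1,M),$$
and identify the last group with the right side. Statement (b) is dual. ∎

### Part 2

**Proposition 6.** *The following are equivalent.*

- *(i) $\mathcal X$ is $d$-rigid.*
- *(ii) In every chain $(f_1,\dots,f_{d+1})$ with $f_1$ epic, $f_i$ is a weak cokernel of $f_{i+1}$ for $1\le i\le d$.*
- *(iii) $\mathcal X$ satisfies ($d$-Rigid).*

*Proof.* A chain with $f_1$ epic gives an exact sequence $X_{d+1}\to\cdots\to X_0\to0$. For $Y\in\mathcal X$ and $0<n<d$, put
$$L_n(Y)=\operatorname{Coker}\bigl(\mathcal A(X_n,Y)\to\mathcal A(\operatorname{Im}f_{n+1},Y)\bigr).$$
By (D2), the chain satisfies the conclusion of (ii) exactly when all these groups vanish. If $\mathcal X$ is $n$-rigid, Lemma 5(a) gives
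$$L_n(Y)\cong\operatorname{Ker}\bigl(f_1^*\colon\operatorname{Ext}^n(X_0,Y)\to\operatorname{Ext}^n(X_1,Y)\bigr).\tag{3}$$
Thus (i) implies (ii). By (A1), (ii) implies (iii).

Assume (iii). Being $1$-rigid is no condition, so suppose inductively that $\mathcal X$ is $n$-rigid with $0<n<d$. Let $\xi\in\operatorname{Ext}^n(X_0,Y)$ with $X_0,Y\in\mathcal X$. Represent $\xi$ by an extension ending in an epimorphism $E\to X_0$. The pullback of $\xi$ along this map is zero, since an epimorphism splits when pulled back along itself.

Composing with an epimorphism $X_1\to E$, where $X_1\in\mathcal X$, gives an epimorphism $f_1$ of $\mathcal X$ with $f_1^*\xi=0$. Apply (3) to the chain supplied by ($d$-Rigid). It shows that $f_1^*$ is injective, so $\xi=0$. Hence $\mathcal X$ is $(n+1)$-rigid, and (i) follows by induction. ∎

For parts 3 and 4 we may now assume that $\mathcal X$ is $d$-rigid. Since idempotents split in $\mathcal A$, axiom (A0) holds exactly when $\mathcal X$ is closed under direct summands.

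### Part 3

As in [K1], this is a translation. By (D1), a chain $(f_0,\dots,f_{d+1})$ gives a sequence satisfying the hypothesis of (P), with $A=\operatorname{Ker}f_0$ and $B=\operatorname{Im}f_{d+1}$. Every such sequence arises in this way: write $A$ as the kernel of a morphism $f_0$ of $\mathcal X$, and choose a right approximation $X_{d+1}\to B$.

By (D2), $f_{d+1}$ is a weak cokernel exactly when $B\to X_d$ is a left approximation. So (A4.$d$) is equivalent to (P), and (A4.$d$)$^{\rm op}$ is equivalent to its dual. ∎

### Part 4

It suffices to prove
$$\mathcal X^\perp=\mathcal X\quad\Longrightarrow\quad\text{(A0) and }(d\text{-Ker})\quad\Longrightarrow\quad{}^\perp\mathcal X=\mathcal X.$$
The dual implications then lead from ${}^\perp\mathcal X=\mathcal X$, through (A0) and ($d$-Coker), back to $\mathcal X^\perp=\mathcal X$. The argument is the familiar one behind [I, Proposition 2.2.2].

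Suppose $\mathcal X^\perp=\mathcal X$. Then $\mathcal X$ is closed under summands. Extend a given morphism $f_1$ to a chain $(f_1,\dots,f_d)$, and put $B=\operatorname{Ker}f_d$. For $0<n<d$ and $M\in\mathcal X$, apply Lemma 5(b) to
$$0\to B\to X_d\to\cdots\to X_{d-n+1}\to\operatorname{Im}f_{d-n+1}\to0.$$
The map onto $\operatorname{Im}f_{d-n+1}$ is a right approximation by (D1), and $\operatorname{Ext}^n(M,X_d)=0$. Hence $\operatorname{Ext}^n(M,B)=0$. So $B\in\mathcal X^\perp=\mathcal X$, and $B\to X_d$ completes a $d$-kernel of $f_1$.

Now suppose (A0) and ($d$-Ker) hold, and let $A\in{}^\perp\mathcal X$. Write $A=\operatorname{Ker}f_1$ with $f_1$ in $\mathcal X$. By (D1) and (D3), a $d$-kernel of $f_1$ gives an exact sequence
$$0\to X_{d+1}\to\cdots\to X_2\to A\to0.$$
If $d=1$, then $A\cong X_2$. If $d>1$, then $\operatorname{Ext}^{d-1}(A,X_{d+1})=0$, so Lemma 5(b) with $M=A$ and $n=d-1$ shows that $1_A$ lifts to $X_2$. In both cases $A$ is a summand of $X_2$, so $A\in\mathcal X$. The reverse inclusion $\mathcal X\subseteq{}^\perp\mathcal X$ is rigidity. ∎

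**This completes the proof of the theorem.**

## 5. The corollary on $d$-abelian categories

A sequence $X_{d+1}\xrightarrow{f_{d+1}}\cdots\xrightarrow{f_1}X_0$ is *$d$-exact* if $(f_2,\dots,f_{d+1})$ is a $d$-kernel of $f_1$ and $(f_d,\dots,f_1)$ is a $d$-cokernel of $f_{d+1}$. Following [J], a category is *$d$-abelian* if:

- it satisfies (A0), ($d$-Ker) and ($d$-Coker);
- every epimorphism forms a $d$-exact sequence with each of its $d$-kernels;
- every monomorphism forms a $d$-exact sequence with each of its $d$-cokernels.

**Corollary** ([K1, Corollary 1.3]; see also [EN] and [J, Theorem 3.16]). *A category is $d$-abelian if and only if it satisfies the axioms in part 4 of the theorem. Equivalently, it is equivalent to a $d$-cluster tilting subcategory of an abelian category.*

Only (A3) requires work. We obtain it from the following lemma, in which homology is computed objectwise in the functor category. The use of cones is modelled on Jasso's $d$-pushouts [J], and related torsion-freeness statements appear in [G].

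**Lemma 7.** *Let $\mathcal X$ be $d$-abelian and $0\le m\le d$. Let $C=(0\to C_m\to C_{m-1}\to\cdots)$ be a complex in $\mathcal X$, possibly continuing into negative degrees, with $H_i(C)=0$ for $i>0$. Then $H_0(C)$ embeds in an object of $\mathcal X$.*

*Proof.* We use induction on $m$. If $m=0$, then $H_0(C)\subseteq C_0$.

If $m>0$, then $C_m\to C_{m-1}$ is monic. Complete it by a $d$-cokernel to a $d$-exact sequence, regarded as a complex $E$ in degrees $m,\dots,m-d-1$. Since $m\le d$, we have $H_i(E)=0$ for $i\ge0$. By the weak cokernel property, the identity maps in degrees $m$ and $m-1$ extend to a map of complexes $\varphi\colon E\to C$.

Let $D$ be its cone, so that
$$D_i=C_i\oplus E_{i-1},\qquad \partial(c,e)=(\partial c+\varphi e,\,-\partial e).$$
The long exact homology sequence shows that $H_i(D)=0$ for $i>0$ and that $H_0(C)$ embeds in $H_0(D)$.

The subfunctor $\partial D_m$ of $C_{m-1}\oplus E_{m-2}$ is the graph of $-\partial\colon C_{m-1}=E_{m-1}\to E_{m-2}$. Hence $D_{m-1}/\partial D_m\cong E_{m-2}$ lies in $\mathcal X$. The complex
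$$0\to D_{m-1}/\partial D_m\to D_{m-2}\to\cdots$$
starts in degree $m-1$ and has the same homology as $D$. The induction hypothesis applies to it. ∎

*Proof of the corollary.* A $d$-cluster tilting subcategory is $d$-abelian by part 4 of the theorem, Proposition 6(ii) and its dual.

Conversely, let $\mathcal X$ be $d$-abelian. Axioms (A1), (A1)$^{\rm op}$, (A2) and ($d$-Rigid) are immediate from the definition. By the last sentence of the theorem, only (A3) remains.

Take $f,g,h,k,l$ as in (A3), and let $X$ be the target of $f$. Let $t$ be a morphism of $\mathcal X$, with target $T$, such that $tl=0$ and $tk=0$. Put $V=\operatorname{im}h=\ker g\subseteq X$. Then $t$ induces a map $\tau\colon V\to T$ that vanishes on $\operatorname{im}f$. We must show that $\tau=0$.

Let $\Gamma\subseteq X\oplus T$ be the graph of $\tau$. Since $\Gamma\cong\ker g$, a $d$-kernel of $g$ gives an exact sequence of functors
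$$0\to P_d\to\cdots\to P_1\to X\oplus T\to(X\oplus T)/\Gamma\to0$$
with all $P_i\in\mathcal X$. By Lemma 7, $(X\oplus T)/\Gamma$ embeds in some $Z\in\mathcal X$. So $\Gamma$ is the kernel of a morphism $[\,a\ \ b\,]\colon X\oplus T\to Z$.

Since $\tau$ vanishes on $\operatorname{im}f$, we have $af=0$. Hence $a$ factors through $g$ and vanishes on $V$. This gives $V\oplus0\subseteq\Gamma$, so $\tau=0$. Therefore $t=0$, and $[\,l\ \ k\,]$ is an epimorphism. ∎

## References

- **[EN]** R. Ebrahimi and A. Nasr-Isfahani, *Higher Auslander's formula*, arXiv:2006.06472.
- **[G]** V. Gulisz, *A functorial approach to $n$-abelian categories*, C. R. Math. 363 (2025), 1123–1175.
- **[GR]** V. Gulisz and W. Rump, *On the equivalence between the existence of $n$-kernels and $n$-cokernels*, arXiv:2510.23369.
- **[H]** N. Hanihara, *Reflexive modules and Auslander-type conditions*, arXiv:2412.19625.
- **[I]** O. Iyama, *Higher-dimensional Auslander–Reiten theory on maximal orthogonal subcategories*, Adv. Math. 210 (2007), 22–50.
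- **[IS]** O. Iyama and Ø. Solberg, *Auslander–Gorenstein algebras and precluster tilting*, Adv. Math. 326 (2018), 200–240.
- **[J]** G. Jasso, *$n$-Abelian and $n$-exact categories*, Math. Z. 283 (2016), 703–759.
- **[K1]** S. Kvamme, *Axiomatizing subcategories of abelian categories*, arXiv:2006.07715.
- **[K2]** S. Kvamme, *Higher extension closure and $d$-exact categories*, arXiv:2502.21064.
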